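# Bayesian tomography near the quantum limit with unbalanced heterodyne detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous-variable states are usually measured with quadrature detectors, and Bayesian inference turns the records into state estimates with error bars. For non-Gaussian states, it has been unclear how such detectors compare with the best measurement that quantum mechanics allows. Here we show that almost nothing is lost on pure states, provided the beamsplitter of a heterodyne receiver is stepped through logarithmically many splitting ratios. For any fixed number $M$ of modes, $K$ such measurements determine every pure state of $D$ levels per mode with infidelity $D^M/K^{1-o(1)}$, against a quantum limit of order $D^M/K$. The protocol is nonadaptive, assumes no photon cutoff, and tolerates small impurity. The Bayesian mean inherits the bound under every prior. We also prove that balanced heterodyne detection needs exponentially many measurements on cat states. Homodyne detection, in contrast, is asymptotically within a factor $O(\log D)$ of the limit at every single-mode pure state, and within $1+o(1)$ at typical ones.

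## 1. Introduction

Optical quantum information processing relies on non-Gaussian resources such as Fock, cat, and grid states, yet the detectors used to verify them are mostly Gaussian. A homodyne receiver records one field quadrature and a heterodyne receiver records two. Either record determines the density matrix in principle [1]. Chapman *et al.* [2] built a Bayesian workflow for quantum state tomography (QST) on both receivers, valid for arbitrary single-mode states below a photon cutoff. Their evidence for its accuracy is experimental and numerical. They left open which receiver is more efficient for a general state, and how to avoid an abrupt cutoff.

Rigorous results cover only part of this ground. Classical-shadow analyses [3,4] bound the number of measurements $K$ for general states. For a mode of $D$ levels, Ref. [3] obtains $K\sim D^{13/3}$ homodyne measurements, up to logarithms, at fixed accuracy. Naulet and Barat [5] proved posterior contraction for pure states under strong decay assumptions. Fernandes *et al.* [6] found homodyne ahead of heterodyne for every state they tested, and Grzywa *et al.* [7] derived the Fisher information of both near Gaussian states. Sharp bounds also exist for states promised to be Gaussian [8].

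For general pure states the optimal scaling is $K\sim D$ [9]. It is reached by truncating the state and applying an optimal finite-dimensional measurement, as in Ref. [10], but that measurement is non-Gaussian. To our knowledge, no Gaussian protocol has been shown to approach this scaling.

In this work, we give such a protocol. Our main result, Theorem 1, attains the optimal exponents in both dimension and accuracy for pure states. The only hardware change from Ref. [2] is a variable splitting ratio. After stating the model and this result, we compare the two standard receivers on pure states and then treat cat states. All results are analytical.

Several ingredients have precedents. The unbalanced receiver is standard [11], as is linear inversion of randomized Gaussian measurements [4]. Alaifari and Yang [12] used rotated and dilated Gaussian windows to stabilize spectrogram inversion. Recovery up to one phase per phase-space region appears in Refs. [13], and recursive joining of partial amplitudes is used in qubit tomography [14]. Our contribution is a variance bound that is local in phase space, together with a joining rule that controls the total error for every state.

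## 2. Model

Consider $M$ modes with quadratures $\hat Z=(\hat x_1,\hat p_1,\dots,\hat x_M,\hat p_M)$ and vacuum variance $1/2$. Each mode meets vacuum on a beamsplitter of power ratio $s:1$, with $s\ge1$. The stronger output is homodyned at local oscillator (LO) phase $\theta_j$ and the weaker at $\theta_j+\pi/2$. No optics couples different modes. As permitted in Ref. [2], we absorb all loss into the state $\rho$.

After rescaling, the two outcomes equal the corresponding quadratures plus Gaussian noise of variances $1/(2s)$ and $s/2$. Rotating them into a fixed frame gives a point $z\in\mathbb R^{2M}$ with density [11]

$$f_s(z|\theta,\rho)=(2\pi)^{-M}\langle\zeta_z|\rho|\zeta_z\rangle. \tag{1}$$

Here $|\zeta_z\rangle$ is the squeezed state centered at $z$ with those variances and orientations. Heterodyne detection is the case $s=1$, and homodyne detection is the limit $s\to\infty$.

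The likelihood of a dataset $\mathcal D=\{(s_k,\theta_k,z_k)\}_{k=1}^K$ is the product of the factors (1). Given a prior $\pi$, the Bayesian mean is

$$\rho_B=\frac{\int \rho\,L_{\mathcal D}(\rho)\,\pi(d\rho)}{\int L_{\mathcal D}(\rho)\,\pi(d\rho)},\qquad L_{\mathcal D}(\rho)=\prod_{k=1}^K f_{s_k}(z_k|\theta_k,\rho).$$

Let $\mathcal H_D$ be the span of the Fock states with fewer than $D$ photons in each mode, and define

$$\delta_D(\rho)=1-\max_{\phi\in\mathcal H_D,\ \|\phi\|=1}\langle\phi|\rho|\phi\rangle .$$

This number combines impurity and truncation error. It vanishes for pure states in $\mathcal H_D$.

Our benchmark is the quantum limit [9]. For a uniformly random pure state in $\mathcal H_D$, every measurement on $K$ copies, including every collective one, leaves a mean infidelity of at least

$$\frac{D^M-1}{K+D^M}. \tag{2}$$

Throughout, $C$ and $c$ are positive constants that depend only on $M$ and may change between lines. For $K\ge3$ we write

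$$\Lambda_K=\exp\!\big(C\sqrt{\ln K\,\ln\ln K}\big)=K^{o(1)}.$$

## 3. Performance guarantees

### 3.1. Setup

Put $N=\lceil\log_2K\rceil$. The splitting ratio cycles through

$$s=4,\,4^2,\,\dots,\,4^N. \tag{3}$$

In every shot the LO phases are independent, uniformly random, and recorded. The schedule depends only on $K$.

### 3.2. Unbalanced heterodyne inference

**Theorem 1.** *There is a pure-state estimator $\hat\psi$, computed from $K$ measurements with schedule (3), such that for every $M$-mode state $\rho$, with probability at least $1-1/K$,*

$$1-\langle\hat\psi|\rho|\hat\psi\rangle\le\Lambda_K\min_{D\ge1}\left[\frac{D^M}{K}+\delta_D(\rho)\right]. \tag{4}$$

*The same bound holds in expectation.*

For pure states in $\mathcal H_D$, infidelity $\varepsilon$ therefore requires only $K=(D^M/\varepsilon)^{1+o(1)}$ measurements. By Eq. (2), neither exponent can be improved by any measurement.

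The estimator does not need to know $D$. For example, a pure state with mean total photon number $\bar n\ge1$ has $\delta_D\le\bar n/D$, so Eq. (4) gives infidelity at most $\Lambda_K(\bar n^M/K)^{1/(M+1)}$. For one mode, the resulting exponent $1/2$ is the minimax one for arbitrary measurements [15].

The proof, in Appendices A and B, builds the state from small phase-space cells upward. Suppose its restriction to each cell is known up to a complex factor. To join neighboring pieces into a cell of side $\ell$, we estimate their coherences with a bright reference piece, using a ratio $s\approx\ell^2$. The noise at this setting comes only from nearby light, so each joining costs an error of about $\ell^{2M}/K$. There are about $D^M/\ell^{2M}$ cells, and so every scale costs about $D^M/K$. The main difficulty is that a much brighter piece slightly farther away can swamp the reference. Avoiding this produces the factor $\Lambda_K$.

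**Corollary.** *Under schedule (3), for every prior $\pi$,*

$$\mathbb E\,\|\rho-\rho_B\|_2^2\le\Lambda_K\int\min_{D\ge1}\left[\frac{D^M}{K}+\delta_D(\rho)\right]\pi(d\rho), \tag{5}$$

*where the expectation is over $\rho\sim\pi$ and the data. If $\pi$ is supported on pure states, the left side equals the mean infidelity of $\rho_B$.*

*Proof.* The Bayesian mean minimizes the mean squared Hilbert–Schmidt error. The competitor $|\hat\psi\rangle\langle\hat\psi|$ has squared error at most $2(1-\langle\hat\psi|\rho|\hat\psi\rangle)$, so Theorem 1 gives Eq. (5). For pure states, both $\|\rho-\rho_B\|_2^2$ and $1-\mathrm{Tr}\,\rho\rho_B$ have posterior mean $1-\mathrm{Tr}\,\rho_B^2$. ∎

The prior needs no cutoff. For the uniform prior on pure states in $\mathcal H_D$ and $K\ge D^M\geq 2$, Bayesian QST is within a factor $\Lambda_K$ of the limit (2).

### 3.3. Comparing homodyne and heterodyne

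We next consider the two standard receivers for one mode, with $D\ge2$ fixed and $K\to\infty$. The homodyne phase is uniformly random. Parametrize the pure states near $\psi\in\mathcal H_D$ as $\sqrt{1-\|v\|^2}\,\psi+v$ with $v\perp\psi$, so that the infidelity is $\|v\|^2$. Let $R(\psi)$ be the trace of the inverse Fisher matrix in the $2D-2$ real coordinates of $v$.

The Cramér–Rao bound on the infidelity is then $R(\psi)/K$, and Eq. (2) corresponds to $R=D-1$. Under the uniform pure-state prior, $K$ times the infidelity of a posterior sample converges in distribution to a variable of mean $2R(\psi)$ whenever $R(\psi)<\infty$ (Appendix C).

**Theorem 2.** *Let $\psi\in\mathcal H_D$ be a single-mode pure state, and let $f_{\max}$ be the largest value of its quadrature densities. Then*

$$D-1\le R_{\rm hom}(\psi)\le\min\big\{8\pi D\ln D,\ \ D-1+32Df_{\max}\big\}. \tag{6}$$

*For a uniformly random $\psi$, $R_{\rm hom}(\psi)\le D+C\sqrt D\ln D$ with probability at least $1-1/D$.*

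Fock states show an explicit difference between the receivers. For $D\ge n+2$, Appendix C gives

$$R_{\rm hom}(|n\rangle)=D-1,\qquad R_{\rm het}(|n\rangle)\ge D-1+2n, \tag{7}$$

with $R_{\rm het}(|0\rangle)=D-1$. The tie at the vacuum is also a consequence of Ref. [7]. Both findings agree qualitatively with the simulations of Ref. [2], although those used a mixed-state prior.

## 4. Cat state inference

Large splitting ratios cannot be dispensed with. Consider the single-mode cat states

$$|\pm\rangle=(|\alpha\rangle\pm\mathrm i|{-\alpha}\rangle)/\sqrt2,\qquad\bar n=|\alpha|^2 .$$

They are normalized, have Poisson photon statistics, and satisfy $|\langle+|-\rangle|=e^{-2\bar n}$. The following bound is a statistical form of the known instability of single-window phase retrieval [16].

**Proposition.** *Suppose that every shot uses $s\le s_{\max}$, with settings chosen in any way, even adaptively. Then the mean infidelity of any estimator, averaged over the two cat states, is at least*

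$$\tfrac12\big(1-e^{-2\bar n}\big)\big(1-Ke^{-2\bar n/(1+s_{\max})}\big). \tag{8}$$

*Proof.* Fix a setting, and let $g_\pm$ be the outcome densities of the coherent states $|{\pm\alpha}\rangle$. The two cat densities differ only in the sign of a cross term bounded by $\sqrt{g_+g_-}$. The Gaussians $g_\pm$ have a common covariance of at most $(1+s)/2$, and their means are $\sqrt{8\bar n}$ apart. The total variation distance per shot is therefore at most

$$\int\sqrt{g_+g_-}\le e^{-2\bar n/(1+s)}.$$

Coupling the two experiments shot by shot bounds the distance between full records by $Ke^{-2\bar n/(1+s_{\max})}$. For any estimate, the two infidelities sum to at least $1-e^{-2\bar n}$. Integrating this against the minimum of the two record distributions gives Eq. (8). ∎

Balanced heterodyne detection thus needs of order $e^{\bar n}$ measurements to reach a small constant infidelity. On the other hand, these states have $\delta_D\le e^{\bar n}2^{-D}$. Taking $D=\lceil2\bar n+\log_2K\rceil$ in Theorem 1 gives infidelity at most $\Lambda_K(1+\bar n)/K$, so schedule (3) needs only $\bar n^{1+o(1)}$ measurements.

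If $D$ is known, the construction in Appendix B uses only ratios $s\le C(D+\ln K)$. Equation (8) shows that this range is necessary up to a logarithmic factor.

## 5. Discussion

Theorem 1 is informative only for nearly pure states. For strongly mixed states, including large cat states after appreciable loss, it does not improve on Refs. [3,4]. We have not optimized the constants, which grow with $M$, and we claim no numerical advantage at the photon numbers of present experiments.

The two theorems also have different scope. Theorem 1 holds at finite $K$, uniformly over states, but requires a variable beamsplitter. Theorem 2 applies to ordinary homodyne detection but is asymptotic at each fixed state. We have not proved a finite-sample bound like Eq. (4) for homodyne detection alone. We also do not know whether $\Lambda_K$ can be replaced by a constant.

Finally, Eq. (5) is an average over the prior and concerns the exact posterior. It says nothing about the mixing time of a Markov chain. The estimator of Theorem 1 uses neither sampling nor nonconvex optimization, so it could serve as a starting point for such a chain.

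## 6. Conclusion

We have shown that nonadaptive Gaussian measurements on individual modes learn arbitrary pure states at the quantum-limited rate, up to a subpolynomial factor. Bayesian QST inherits this rate on average under any pure-state prior, with no photon cutoff. For pure states we have also separated the two standard receivers: homodyne detection is always asymptotically near-optimal, whereas balanced heterodyne detection can be exponentially inefficient.

## Appendix A: Local Estimation of Coherences

Let $|z\rangle$ be the coherent state with mean $z\in\mathbb R^{2M}$, so that $|\langle z|z'\rangle|=e^{-|z-z'|^2/4}$. The map

$$(V\psi)(z)=(2\pi)^{-M/2}\langle z|\psi\rangle$$

is an isometry into $L^2(\mathbb R^{2M})$. Put $\varrho=V\rho V^\dagger$, and let $q(z)=(2\pi)^{-M}\langle z|\rho|z\rangle$ be the heterodyne density.

**Lemma 1.** *Let $r\ge2$, and let $u,u'\in L^2(\mathbb R^{2M})$ be unit vectors supported within distance $r$ of $z_0$. For one shot with $s=r^2$ and random phases, there is a function $h(z,\theta)$, independent of $\rho$, such that*

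$$\mathbb Eh=\langle u,\varrho u'\rangle,\qquad\mathbb E|h|^2\le Cr^{2M}\int q(z)\,e^{-c|z-z_0|/r}\,dz .$$

*Proof.* A displacement shifts the outcomes and acts on $V\psi$ by a translation and a phase factor. We may therefore take $z_0=0$.

*Construction.* Put $\phi=V^\dagger u$, $\phi'=V^\dagger u'$, and

$$A(\xi)=\langle\phi|e^{-\mathrm i\xi\cdot\hat Z}|\phi'\rangle,\qquad\chi_\rho(\xi)=\mathrm{Tr}\,\rho\,e^{\mathrm i\xi\cdot\hat Z}.$$

Weyl inversion gives $\langle u,\varrho u'\rangle=(2\pi)^{-M}\int\chi_\rho A\,d\xi$.

Let $e_j,e_j^\perp\in\mathbb R^2$ be the unit vectors at angles $\theta_j$ and $\theta_j+\pi/2$, and let $k(t)=e^{-t^2/4}$. The characteristic function of Eq. (1) is $\chi_\rho G_\theta$, where

$$G_\theta(\xi)=\prod_{j=1}^M e^{-(\xi_j\cdot e_j)^2/4r^2}\,k(r\,\xi_j\cdot e_j^\perp).$$

For $\omega\in\mathbb R^2$, let $\bar k(\omega)$ be the angular average of $k(\omega\cdot e^\perp)^2$. Define

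$$m_\theta(\xi)=\prod_{j=1}^M e^{(\xi_j\cdot e_j)^2/4r^2}\,\frac{k(r\,\xi_j\cdot e_j^\perp)}{\bar k(r\xi_j)},\qquad h(z,\theta)=(2\pi)^{-M}\int e^{\mathrm i\xi\cdot z}A(\xi)\,m_\theta(\xi)\,d\xi .$$

The product $m_\theta G_\theta$ averages to $1$ over the phases, so $h$ is unbiased. The bounds below ensure absolute convergence.

*The multiplier in a complex strip.* The inequalities $2|\theta|/\pi\le|\sin\theta|\le|\theta|$ on $[-\pi/2,\pi/2]$ give, with $t=\omega\cdot e^\perp$,

$$\bar k(\omega)\ge\frac c{1+|\omega|},\qquad\mathbb E_\theta\big[(1+|t|)e^{-t^2/2}\big]\le\frac C{1+|\omega|}.$$

For real $t$ and $|y|\le1$ we have $|k(t+\mathrm iy)|\le Ck(t)$ and

$$|k(t+\mathrm iy)^2-k(t)^2|\le C|y|(1+|t|)e^{-t^2/2}.$$

Hence $|\bar k(\omega+\mathrm i\omega')|\ge\bar k(\omega)/2$ for $|\omega'|\le c$. It follows that $m_\theta$ is holomorphic at $\xi+\mathrm iv$ for $|v|\le c/r$, with

$$\mathbb E_\theta|m_\theta(\xi+\mathrm iv)|^2\le\frac{Ce^{|\xi|^2/2r^2}}{\prod_j\bar k(r\xi_j)}\le Ce^{|\xi|^2/2r^2}(1+r|\xi|)^M. \tag{9}$$

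*The function $A$ in the same strip.* We have $A(\xi+\mathrm iv)=\langle\phi_v|e^{-\mathrm i\xi\cdot\hat Z}|\phi_v'\rangle$, where $\phi_v=e^{v\cdot\hat Z/2}\phi$ and likewise for $\phi'_v$. The vector $e^{v\cdot\hat Z/2}|z\rangle$ is a multiple of $|z+v/2\rangle$ with norm $e^{v\cdot z/2+|v|^2/8}$. This norm is at most $C$ for $|z|\le r$.

Thus $\phi_v=V^\dagger u_v$, where $u_v$ is supported within distance $r$ of $v/2$ and satisfies $\|u_v\|_2\le C$ and $\|u_v\|_1\le Cr^M$. The same holds for $\phi_v'$. Moyal's identity and the coherent-state overlap formula give, respectively,

$$\int|A(\xi+\mathrm iv)|^2d\xi\le C,\qquad|A(\xi+\mathrm iv)|\le Cr^{2M}e^{-9|\xi|^2/64}\quad\text{for }|\xi|\ge8r. \tag{10}$$

For $|\xi|\le8r$, the right side of Eq. (9) is at most $Cr^{2M}$. For $|\xi|\ge8r$, the decay in Eq. (10) dominates, because $1/(2r^2)\le1/8<9/32$. Shifting the contour and applying Plancherel's theorem therefore yields

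$$\mathbb E_\theta\int e^{2v\cdot z}|h|^2dz=\mathbb E_\theta\int|(Am_\theta)(\xi+\mathrm iv)|^2d\xi\le Cr^{2M}.$$

Sum over the vectors $v$ of length $c/r$ along the positive and negative coordinate axes. For some $c_0\in(0,1]$ depending only on $M$, this gives

$$\mathbb E_\theta\int e^{c_0|z|/r}|h|^2dz\le Cr^{2M}. \tag{11}$$

*The outcome density.* Expanding $\zeta_z$ in coherent states gives

$$\|\rho^{1/2}\zeta_z\|\le\int|V\zeta_z(z')|\sqrt{q(z')}\,dz'.$$

The function $|V\zeta_z|^2$ is a Gaussian density with mean $z$ and covariance at most $(1+s)/2\le r^2$. By the Cauchy–Schwarz inequality with weight $e^{c_0|z'-z|/r}$,

$$f_s(z|\theta,\rho)\le C\int q(z')e^{-c_0|z'-z|/r}dz'\le Ce^{c_0|z|/r}\int q(z')e^{-c_0|z'|/r}dz'.$$

Combining this with Eq. (11) proves the lemma. ∎

## Appendix B: Proof of Theorem 1

We may assume that $K$ exceeds a constant depending on $M$, since otherwise Eq. (4) holds on enlarging $C$. Put

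$$b=N^M\ge4^M,\qquad\kappa=\left\lceil\sqrt{\ln K/\ln\ln K}\right\rceil\ge2M+1.$$

Divide the shots at each splitting ratio into $N$ batches, each of size at least $\lfloor K/N^2\rfloor$.

### Cells

Fix a power of two $L\ge1$ with $L^{2M}\le K$, and consider the box $[-L/2,L/2)^{2M}$. The reconstruction has stages $\ell=1,2,4,\dots,L$. There are at most $N$ stages, and each uses fresh batches.

At stage $\ell$, tile all of phase space with cubic cells of side $\ell$, aligned with the box. Each cell $I$ inside the box carries at most $b$ known orthonormal functions $u_a$ supported in $I$. We write $a\in I$ for their indices. Cells outside the box carry none. Define

$$Y_{aa'}=\langle u_a,\varrho u_{a'}\rangle,\qquad\mu_J=\int_Jq,\qquad e_J=\mu_J-\sum_{a\in J}Y_{aa}\ge0 .$$

The total weight discarded so far is

$$\epsilon=\sum_Je_J=1-\mathrm{Tr}\,Y.$$

A stage replaces the functions of each cell in the box by one unit vector in their span. Each cell of the next stage then carries $4^M\le b$ functions.

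### Initial functions

For a unit cell $I$ with center $z_I$, let $\Pi_I$ project onto $\mathcal H_N$ displaced to $z_I$. Choose the $u_a$ as an orthonormal basis for the restrictions to $I$ of the functions $V\Pi_I\psi$. There are at most $b$ of them.

For $z\in I$, the photon number of $|z-z_I\rangle$ in each mode is Poisson with mean at most $1/4$. Hence

$$\|(1-\Pi_I)|z\rangle\|^2\le Me^{1/4}2^{-N}\le C/K,$$

which gives $e_I\le C/K$ for every cell in the box.

To bound the weight outside the box, suppose that

$$L^2\ge16(D+\ln K). \tag{12}$$

For a state supported in $\mathcal H_D$, the heterodyne variable $|z_j|^2/2$ of mode $j$ is a mixture of gamma variables of shape at most $D$. By Chernoff's bound, the weight outside the box is at most $M2^De^{-L^2/16}\le M/K$.

For general $\rho$, let $\Pi$ project onto $\mathcal H_D$. Then $q$ is at most twice the sum of the heterodyne densities of $\Pi\rho\Pi$ and $(1-\Pi)\rho(1-\Pi)$. The second operator has trace at most $\delta_D$. The initial discarded weight therefore obeys

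$$\epsilon\le2\delta_D+CL^{2M}/K. \tag{13}$$

### Estimates at one stage

Put $t_{IJ}=1+|z_I-z_J|/\ell$, and note that $t_{IJ'}\le t_{IJ}t_{JJ'}$.

For $a\in I$ and $a'\in J$, apply Lemma 1 with $z_0=z_I$. Take $r$ to be the power of two in $[2\sqrt M\,\ell t_{IJ},\,4\sqrt M\,\ell t_{IJ})$. Since $2\le r\le CL\le K$, the ratio $s=r^2$ occurs in schedule (3).

We use the median-of-means estimator [17]. From $n\ge C\ln(1/p)$ samples of variance $\nu$, it achieves squared error $C\nu\ln(1/p)/n$ with probability at least $1-p$. Apply it to the real and imaginary parts of $h$ with $p=K^{-4}$, conditionally on the earlier stages. This gives estimates $\hat Y_{aa'}$, real on the diagonal, with

$$|\hat Y_{aa'}-Y_{aa'}|^2\le\sigma\,t_{IJ}^{2M}\sum_{J'}\mu_{J'}\,e^{-ct_{IJ'}/t_{IJ}},\qquad\sigma=\frac{C\ell^{2M}N^3}{K}\ge\frac1K. \tag{14}$$

There are at most $b^2K^2$ pairs per stage, $N$ stages, and $N$ choices of $L$. All the bounds (14) therefore hold together with probability at least $1-1/K$. We work on this event from now on.

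We also need a lattice sum. Since $x^\kappa e^{-cx/2}\le(C\kappa)^\kappa$ for $x\ge0$, we have, for every $t\ge1$,

$$\sum_{J'}(t_{IJ'}/t)^\kappa e^{-ct_{IJ'}/t}\le Ht^{2M},\qquad H=(C\kappa)^\kappa\ge1. \tag{15}$$

### Joining rule

For a cell $I$ in the box, set $w_J=t_{IJ}^{-\kappa}$, and write $w_a=w_J$ for $a\in J$. Choose as reference the index $*$ that maximizes $w_a\hat Y_{aa}$ over the whole box. Replace the functions of $I$ by the unit vector

$$u_I\propto\sum_{a\in I}\hat Y_{a*}\,u_a .$$

If the sum vanishes, take any unit vector in their span.

**Lemma 2.** *Let $\lambda$ be the largest eigenvalue of $\rho$, and put $\delta=1-\lambda\le\delta_D$. The discarded weight $\epsilon'$ after one stage satisfies*

$$\epsilon'\le(1+C/N)\,\epsilon+Cb\,\delta+\Lambda_KL^{2M}/K .$$

*Proof.* Separating the leading eigenvector of $\rho$ gives $Y=yy^\dagger+\Sigma$, with $\Sigma\ge0$ and $\mathrm{Tr}\,\Sigma\le\delta$. For a fixed cell $I$, define

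$$\gamma=\max_aw_aY_{aa},\qquad E_I=\sum_Jw_Je_J,\qquad S_I=\sum_aw_a\Sigma_{aa},\qquad\tau=2bNH\sigma .$$

Because $\kappa\ge2M+1$, we have $\sum_It_{IJ}^{-\kappa}\le C$ for each $J$. Therefore

$$\sum_IE_I\le C\epsilon,\qquad\sum_IS_I\le C\delta. \tag{16}$$

The weight newly discarded in $I$ is

$$\Delta_I=\sum_{a\in I}Y_{aa}-\langle u_I,\varrho u_I\rangle .$$

We have $\epsilon'=\epsilon+\sum_I\Delta_I$. Also $\Delta_I\le b\gamma$, since $w_a=1$ for $a\in I$.

*Case 1: $\gamma\le\max\{E_I/(bN),\,4S_I,\,16\tau\}$.* Then

$$\Delta_I\le E_I/N+4bS_I+16b\tau. \tag{17}$$

*Case 2: $\gamma$ exceeds all three quantities.* Every cell $J$, inside or outside the box, now satisfies

$$\mu_J\le(b\gamma+E_I)/w_J\le2bN\gamma\,t_{IJ}^\kappa. \tag{18}$$

We first show that the chosen reference is bright. For $a\in J$, apply Eq. (14) to the pair $(a,a)$. Use Eq. (18), the inequality $t_{IJ'}\le t_{IJ}t_{JJ'}$, and Eq. (15) with $t=1$. The result is

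$$|\hat Y_{aa}-Y_{aa}|^2\le\tau\gamma/w_a .$$

Thus $w_a|\hat Y_{aa}-Y_{aa}|\le\gamma/4$ for every $a$, and the reference satisfies $w_*Y_{**}\ge\gamma/2$.

Write $w_*=t_*^{-\kappa}$. Since $Y_{**}\le1$ and $\gamma>16\tau\ge2/K$, we obtain $t_*^\kappa\le K$. Moreover $w_*\Sigma_{**}\le S_I<\gamma/4$, so

$$|y_*|^2=Y_{**}-\Sigma_{**}\ge\gamma\,t_*^\kappa/4\ge\Sigma_{**}. \tag{19}$$

Next take $a\in I$. Equations (14) and (18), together with Eq. (15) at $t=t_*$, give

$$|\hat Y_{a*}-Y_{a*}|^2\le\tau\gamma\,t_*^{\kappa+4M}\le4\tau K^{4M/\kappa}|y_*|^2 .$$

Here $Y_{a*}=y_a\bar y_*+\Sigma_{a*}$. Positivity of $\Sigma$ and Eq. (19) give $|\Sigma_{a*}|^2\le\Sigma_{aa}|y_*|^2$. Consequently,

$$\big|\hat Y_{a*}/\bar y_*-y_a\big|^2\le2\Sigma_{aa}+8\tau K^{4M/\kappa}.$$

The loss $\Delta_I$ is at most $\sum_{a\in I}\Sigma_{aa}$ plus the squared distance of $(y_a)_{a\in I}$ from the span of $(\hat Y_{a*})_{a\in I}$. Hence

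$$\Delta_I\le3S_I+8b\tau K^{4M/\kappa}. \tag{20}$$

Now sum Eqs. (17) and (20) over the $(L/\ell)^{2M}$ cells in the box, and use Eq. (16). We have $(L/\ell)^{2M}\sigma=CN^3L^{2M}/K$. By the choice of $\kappa$, both $H$ and $K^{4M/\kappa}$ are at most $\Lambda_K$. This proves the lemma. ∎

### Output and choice of box

The last stage leaves a single unit vector $u$. Put $\hat\psi_L=V^\dagger u/\|V^\dagger u\|$, choosing it arbitrarily if $V^\dagger u=0$. Since $\|V^\dagger u\|\le1$, we have $\langle\hat\psi_L|\rho|\hat\psi_L\rangle\ge\langle u,\varrho u\rangle$.

Iterate Lemma 2 at most $N$ times, starting from Eq. (13), and use $(1+C/N)^N\le e^C$. For every $D$ satisfying Eq. (12),

$$1-\langle\hat\psi_L|\rho|\hat\psi_L\rangle\le\Lambda_K\big(\delta_D+L^{2M}/K\big). \tag{21}$$

We choose $L$ from the data by Lepskii's rule [18]. Let $d=\sqrt{1-F}$, where $F$ is the squared Uhlmann fidelity. This is a metric on states [19]. Put $\beta_L=2\Lambda_KL^{2M}/K$, with $\Lambda_K$ as in Eq. (21). Let $\hat L$ be the smallest admissible $L$ such that

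$$d(\hat\psi_L,\hat\psi_{L'})\le2\sqrt{\beta_{L'}}\quad\text{for all admissible }L'\ge L .$$

The largest admissible $L$ always qualifies. Our estimator is $\hat\psi=\hat\psi_{\hat L}$.

Given $D$, let $L_0$ be the smallest power of two that satisfies Eq. (12) and $L_0^{2M}\ge K\delta_D$. Then

$$L_0^{2M}\le C\big[(D+\ln K)^M+K\delta_D\big].$$

If $L_0^{2M}>K$, the bound in Eq. (4) for this $D$ is trivial after enlarging $\Lambda_K$. Otherwise Eq. (21) gives $d(\rho,\hat\psi_{L'})\le\sqrt{\beta_{L'}}$ for all admissible $L'\ge L_0$. Hence $L_0$ qualifies, $\hat L\le L_0$, and

$$d(\rho,\hat\psi)\le d(\rho,\hat\psi_{L_0})+d(\hat\psi_{L_0},\hat\psi)\le3\sqrt{\beta_{L_0}}.$$

Absorbing powers of $\ln K$ into $\Lambda_K$ proves Eq. (4). The exceptional event adds at most $1/K$ to the expected infidelity. ∎

## Appendix C: Fisher Information of the Standard Receivers

### A formula for $R$

Identify each $v\in\mathcal H_D$ with its measurement amplitude. For homodyne detection,

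$$v(x,\theta)=\sum_nv_ne^{-\mathrm in\theta}h_n(x),\qquad d\mu=dx\,d\theta/2\pi,$$

where $h_n$ are the normalized Hermite functions. For heterodyne detection, $v(\alpha)=\langle\alpha|v\rangle$ and $d\mu=d^2\alpha/\pi$.

In both cases $\psi$ is nonzero almost everywhere, so its phase $\omega=\psi/|\psi|$ is defined. By dominated convergence, the model is differentiable in quadratic mean, with Fisher form

$$4\int(\mathrm{Re}\,\bar\omega v)^2d\mu=2\|v\|^2+2\,\mathrm{Re}\int\bar\omega^2v^2d\mu .$$

Takagi's factorization supplies an orthonormal basis $v_1,\dots,v_{D-1}$ of $\psi^\perp$ with

$$\int\bar\omega^2v_jv_k\,d\mu=t_j\delta_{jk},\qquad1\ge t_1\ge\dots\ge t_{D-1}\ge0 .$$

The Fisher matrix $\mathcal F$ has eigenvalues $2(1\pm t_j)$. Thus

$$R(\psi)=\sum_{j=1}^{D-1}\frac1{1-t_j^2}\ge D-1. \tag{22}$$

Both receivers identify the state, and the parameter space is compact, so uniformly consistent tests exist. When $t_1<1$, the Bernstein–von Mises theorem [20, Theorem 10.1] applies. For a posterior sample, $\sqrt K\,v$ then converges in distribution to a centered Gaussian of covariance $2\mathcal F^{-1}$. This justifies the statement in Sec. 3.3.

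### The bound for all states

For Hermitian $\Delta$ supported on $\mathcal H_D$, let $f_\Delta(x,\theta)$ be its signed quadrature density. The Fourier slice theorem gives

$$\int f_\Delta^2\,d\mu=\frac1{2\pi^2}\int\frac{|\chi_\Delta(\xi)|^2}{|\xi|}\,d\xi .$$

Moyal's identity gives $\int|\chi_\Delta|^2=2\pi\|\Delta\|_2^2$ and

$$\frac1{2\pi}\int|\xi|^2|\chi_\Delta|^2=\|[\hat x,\Delta]\|_2^2+\|[\hat p,\Delta]\|_2^2\le8D\|\Delta\|_2^2 .$$

By Jensen's inequality,

$$\int f_\Delta^2\,d\mu\ge\frac{\|\Delta\|_2^2}{\pi\sqrt{8D}}. \tag{23}$$

Set $v_0=\psi$, and write $\bar\omega v_j=X_j+\mathrm iU_j$ with real $X_j$ and $U_j$. Then $U_0=0$, and $\int U_j^2\,d\mu=(1-t_j)/2$ for $j\ge1$. For $j<k$, the operator

$$\Delta=\big(|v_j\rangle\langle v_k|-|v_k\rangle\langle v_j|\big)/2\mathrm i$$

has $\|\Delta\|_2^2=1/2$ and $f_\Delta=U_jX_k-X_jU_k$.

Every unit vector in $\mathcal H_D$ satisfies $|v(x,\theta)|^2\le\|v\|\,\|\partial_xv\|\le\sqrt{2D}$. Hence $\sum_jX_j^2\le\sqrt{2D}$ pointwise. Sum Eq. (23) over $0\le j<k\le n$ and use Lagrange's identity:

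$$\frac{n(n+1)}{4\pi\sqrt{8D}}\le\int\Big(\sum_{j\le n}X_j^2\Big)\Big(\sum_{j\le n}U_j^2\Big)d\mu\le\sqrt{2D}\;n\,\frac{1-t_n}2 .$$

Therefore $1-t_n\ge(n+1)/(8\pi D)$. Equation (22) now gives $R_{\rm hom}\le8\pi D\ln D$.

### The bound in terms of $f_{\max}$

Taking only the pair $(j,k)=(0,1)$ in Eq. (23) gives

$$\frac1{1-t_1}\le\pi\sqrt{8D}\,f_{\max}. \tag{24}$$

We next bound $T=\sum_{j\ge1}t_j^2$, by an oscillator version of the bilinear estimate in Ref. [21]. Let $\Psi=\sum_{j\ge1}t_j\,v_j\otimes v_j$, so that $\|\Psi\|^2=T$. Its amplitude on the diagonal is $g=\sum_{j\ge1}t_jv_j(x,\theta)^2$, and

$$T=\int\bar\omega^2g\,d\mu\le\int|g|\,d\mu .$$

Expand $\Psi$ in Fock states of the modes $(x_1\pm x_2)/\sqrt2$. This gives

$$g=\sum_{m+n\le2D-2}c_{mn}e^{-\mathrm i(m+n)\theta}h_m(\sqrt2x)\,h_n(0),\qquad\sum|c_{mn}|^2=T .$$

Orthogonality and $h_n(0)^2\le\pi^{-1/2}$ imply $\int|g|^2d\mu\le T/\sqrt{2\pi}$. The restriction $m\le2D-2$ implies $\int x^2|g|^2d\mu\le2D\int|g|^2d\mu$. The Cauchy–Schwarz inequality with weight $1+x^2/2D$ then yields

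$$T^2\le\pi\sqrt{2D}\cdot\frac{2T}{\sqrt{2\pi}},\qquad\text{so}\qquad T\le2\sqrt{\pi D}.$$

By Eqs. (22) and (24),

$$R_{\rm hom}\le D-1+\frac T{1-t_1}\le D-1+32Df_{\max}.$$

### Typical states

For a uniformly random $\psi$ and fixed $(x,\theta)$, the beta distribution of a squared overlap gives

$$\Pr\big[\,|\psi(x,\theta)|^2>\sqrt{2D}\,y\,\big]\le e^{-(D-1)y}.$$

The same Sobolev inequality as above shows that both derivatives of the amplitude are bounded by $CD^{5/4}$. Applied on a half-line, it also gives $|\psi(x,\theta)|^2\le4D/|x|$. A union bound over a grid of spacing $D^{-2}$ in $|x|\le D^2$ therefore gives $f_{\max}\le C\ln D/\sqrt D$ with probability at least $1-1/D$. This completes the proof of Theorem 2. ∎

### Fock states

Take $\psi=|n\rangle$, and evaluate the form $\int\bar\omega^2vv'\,d\mu$ on $v=|j\rangle$ and $v'=|k\rangle$.

For homodyne detection it equals $\delta_{jk}\delta_{j+k,2n}$. This vanishes on $\psi^\perp$, so $R_{\rm hom}=D-1$.

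For heterodyne detection it equals $\delta_{j+k,2n}\,n!/\sqrt{j!\,k!}$, which vanishes on $\psi^\perp$ when $n=0$. For $n\ge1$, the pair $|n\pm1\rangle$ contributes two singular values with $t^2=n/(n+1)$. Each adds $n$ to the minimum value in Eq. (22), which proves Eq. (7).
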